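\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak S}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{\Large\bf The fusion procedure for the symmetric group,\\
one coset at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Molev's theorem that the diagonal matrix elements
of the symmetric group are obtained from a product of Yang $R$-matrices by
consecutive evaluations. The proof uses only the eigenvalue equations for the
Jucys--Murphy elements and linear algebra. It needs neither primitive
idempotents nor the hook length formula.
\end{abstract}

\section{Introduction}

Let $\Sym_n$ permute the factors of a tensor power of $\CC^N$.
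The elements
\[
\varphi_{ij}(x,y)=1-\frac{(i\,j)}{x-y}
\]
of its group algebra then act as Yang $R$-matrices, the basic rational
solutions of the Yang--Baxter equation. For $x-y=\mp1$ they are proportional
to the projections onto symmetric and skew-symmetric tensors. The
{\it fusion procedure\/} extends this observation to all symmetry types, and
so produces solutions of the equation for all polynomial representations of
$GL_N$. It says that the ordered product of the $\varphi_{ij}(u_i,u_j)$ over
$i<j$ becomes a diagonal matrix element $\Phi_T$ of an irreducible
representation of $\Sym_n$ when the $u_i$ approach the contents of a standard
tableau $T$. Contents may repeat, so some factors have poles, and the manner
of approach is part of the statement.

Formulas of this kind were found by Jucys~\cite{J1} and
Cherednik~\cite{C}; further treatments are due to Jimbo, Kuniba, Miwa and
Okado~\cite{JKMO}, Guizzi and Papi~\cite{GP} and Grime~\cite{G}.
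Nazarov~\cite[Theorem~2.2]{N} takes the limit along a subspace determined by
the rows of the column tableau. He identifies it by means of Young
symmetrizers, and fixes the scalar from the coefficient of the identity
permutation.

Molev~\cite{M} showed that, for every standard tableau, the contents can
simply be substituted one after another. His proof is an induction on $n$
with three ingredients. The first is the formula of Jucys~\cite{J2} and
Murphy~\cite{Mu} for the primitive idempotents, rewritten through the
resolvent of the Jucys--Murphy element $X_n$. The second relates the last
$n-1$ factors of the product to this resolvent; it is obtained by inverting
the factors and running an auxiliary induction with idempotents
(compare \cite[Proposition~2.12]{N}). The inversion leaves a scalar rational
function. The third ingredient is the proof that this function is regular at
the required point, with value a ratio of hook products, which the hook
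length formula turns into the correct normalization. That calculation is
written out, for the Hecke algebra, by Isaev, Molev and
Os'kin~\cite[Lemma~3.2]{IMO}. The same three steps appear in the work of
Ogievetsky and Poulain d'Andecy~\cite{OP} on complex reflection groups and in
the recent treatment by Jing, Kashuba, Liu, Molev and
Zhang~\cite[Section~2]{JKLMZ}.

Here we prove Molev's theorem by comparing its two sides on each coset of
$\Sym_{n-1}$. On a nontrivial coset, each side is described by one vector.
The vector coming from the product solves a linear equation $(u-Y)\,w=v_T$,
and the vector coming from $\Phi_T$ solves the same equation with $u$ equal
to the last content. The computation that shows this also shows that $u-Y$ is
invertible there, on the relevant subspace. Regularity and the exact value
are thus obtained together. The first and third ingredients above are not
needed, and no factor is inverted. Since tableaux play no part, the argument
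applies to any joint eigenvector of the Jucys--Murphy elements.

We keep the induction on $n$ from \cite{M}, and our identity \eqref{step} is
a relative of the step in the auxiliary induction there: both come from
moving a transposition past a Jucys--Murphy element. For adjacent
transpositions, this commutation is also the means by which Okounkov and
Vershik~\cite{OV} derive Young's formulas.

\section{Young basis}

For $j\leqslant n$ we identify $\Sym_j$ with the subgroup of $\Sym_n$ fixing
$j+1,\dots,n$. The {\it Jucys--Murphy elements\/} are
\[
X_j=\sum_{i<j}\,(i\,j),\qquad j=1,\dots,n.
\]
Thus $X_1=0$, and $X_j$ commutes with $\Sym_{j-1}$, because conjugation by
this group permutes the summands.

Let $V_\lambda$ be the irreducible representation of $\Sym_n$ attached to a
partition $\lambda$ of $n$. Its Young basis $\{v_T\}$ is indexed by the
standard tableaux of shape $\lambda$ and is orthonormal for an invariant
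inner product. If $j$ stands in row $a$ and column $b$ of $T$, its
{\it content\/} is $c_j=c_j(T)=b-a$. With $s_i=(i,i+1)$, Young's orthogonal
form (see \cite{JK}) reads
\begin{equation}\label{young}
s_i\,v_T=d\,v_T+\sqrt{1-d^2}\;v_{s_iT},\qquad d=(c_{i+1}-c_i)^{-1}.
\end{equation}
Here $s_iT$ is $T$ with $i$ and $i+1$ exchanged, and the last term is absent
if $s_iT$ is not standard. All we need from \eqref{young} is the classical
property \cite{J2,Mu}
\begin{equation}\label{eigen}
X_j\,v_T=c_j(T)\,v_T,\qquad j=1,\dots,n.
\end{equation}
Let us recall why it holds. It is clear for $j=1$. If it holds for $j=i$ and
all $T$, then \eqref{young} gives $(c_{i+1}-X_i)\,s_i\,v_T=v_T$. Applying
$s_i$ and using $X_{i+1}=s_iX_is_i+s_i$ gives the case $j=i+1$.

From now on, $V$ is any finite-dimensional unitary representation of
$\Sym_n$, and $v\in V$ is any unit vector satisfying
\begin{equation}\label{hyp}
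X_j\,v=c_j\,v,\qquad j=1,\dots,n,
\end{equation}
for some numbers $c_1,\dots,c_n$. Its {\it diagonal matrix element\/} is
\[
\Phi_v=\sum_{s\in\Sym_n}(s\,v,v)\,s^{-1}\in\CC[\Sym_n].
\]
For $v=v_T$ this is the element $\Phi_T$ of \cite{M}. We take inner products
to be linear in the second argument. This convention does not affect
$\Phi_T$, whose coefficients are real by \eqref{young}.

Suppose that $n\geqslant2$. Put $W=\CC[\Sym_{n-1}]\,v$, and let $p$ be the
orthogonal projection of $V$ onto $W$. Since the representation is unitary,
$p$ commutes with $\Sym_{n-1}$.

\begin{lemma}
For each $k=1,\dots,n-1$ the $W$-valued rational function
\[
w_k(u)=\Big(1+\frac{(k,n-1)}{u-c_{n-1}}\Big)\cdots
\Big(1+\frac{(k,k+1)}{u-c_{k+1}}\Big)\,\frac{v}{u-c_k}
\]
is regular at $u=c_n$, and $w_k(c_n)=p\,(k\,n)\,v$.
(For $k=n-1$ the product of brackets is empty.)
\end{lemma}

\begin{proof}
Fix $k$. Set $Y_k=X_k$ and $Y_j=Y_{j-1}+(k\,j)$ for $k<j\leqslant n$, so that
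$Y_j$ is the sum of the transpositions in $\Sym_j$ which move $k$. For $j>k$
we have $Y_j\,(k\,j)=(k\,j)\,X_j$. As $X_j$ commutes with $\Sym_{j-1}$,
it follows from \eqref{hyp} that
\begin{equation}\label{key}
Y_j\,(k\,j)\,w=c_j\,(k\,j)\,w
\qquad\text{for all}\quad w\in\CC[\Sym_{j-1}]\,v.
\end{equation}
For such $w$, therefore,
\begin{equation}\label{step}
(u-Y_j)\Big(1+\frac{(k\,j)}{u-c_j}\Big)w
=(u-Y_j)\,w+(k\,j)\,w=(u-Y_{j-1})\,w.
\end{equation}
Using this for $j=n-1,\dots,k+1$ removes the brackets of $w_k(u)$ in turn:
\begin{equation}\label{generic}
(u-Y_{n-1})\,w_k(u)=(u-X_k)\,\frac{v}{u-c_k}=v.
\end{equation}
The remaining case $j=n$ of \eqref{key} says that
$(c_n-Y_{n-1})\,(k\,n)\,w=w$ for $w\in W$. Applying $p$, we obtain
\begin{equation}\label{special}
(c_n-Y_{n-1})\;p\,(k\,n)\,w=w\qquad\text{for all}\quad w\in W.
\end{equation}
So $c_n-Y_{n-1}$ maps $W$ onto itself, and hence is invertible on $W$.
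By \eqref{generic}, $w_k(u)=(u-Y_{n-1}|_W)^{-1}v$ is then regular at $u=c_n$.
Its value there is $p\,(k\,n)\,v$, by \eqref{special} with $w=v$.
\end{proof}

\begin{remark}
For $v=v_T$ and $k=n-1$ the Lemma gives
$p\,s_{n-1}v_T=(c_n-c_{n-1})^{-1}v_T$, which is the first term of
\eqref{young}. It thus extends the diagonal part of Young's formula to all
the transpositions $(k\,n)$.
\end{remark}

\section{Fusion procedure}

Define rational functions with values in the group algebra by $\Phi(u_1)=1$
and
\begin{equation}\label{defphi}
\Phi(u_1,\dots,u_n)=\Phi(u_1,\dots,u_{n-1})\;
\varphi_{1n}(u_1,u_n)\cdots\varphi_{n-1,n}(u_{n-1},u_n).
\end{equation}
This is the product of all $\varphi_{ij}(u_i,u_j)$ with $i<j$, ordered first
by $j$ and then by $i$. The lexicographic order gives the same product, since
the two orders disagree only on disjoint pairs, whose factors commute.
An evaluation $u_i=c_i$ is called well-defined if the function at hand, viewed
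as a rational function of $u_i$ over $\CC(u_{i+1},\dots,u_n)$, has no pole
at $c_i$.

\begin{theorem}
Let $v$ be a unit vector satisfying \eqref{hyp}. Then each of the evaluations
$u_1=c_1,\dots,u_n=c_n$, performed in this order, is well-defined, and
\[
\Phi(u_1,\dots,u_n)\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots\big|_{u_n=c_n}=\Phi_v.
\]
In particular, for every standard tableau $T$ the consecutive evaluations at
the contents $c_j=c_j(T)$ are well-defined and yield $\Phi_T$.
\end{theorem}

\begin{proof}
Both sides equal $1$ when $n=1$. Let $n\geqslant2$ and assume the result for
$n-1$. Consider the linear map
\[
F:V\to\CC[\Sym_{n-1}],\qquad
F(\xi)=\sum_{g\in\Sym_{n-1}}(g\,v,\xi)\,g^{-1}.
\]
We have $F(\xi)=F(p\,\xi)$, because each $g\,v$ lies in $W$. For a
transposition $t\in\Sym_{n-1}$, replacing $g$ by $tg$ in the sum gives
\begin{equation}\label{equiv}
F(\xi)\,t=F(t\,\xi).
\end{equation}
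Every element of $\Sym_n$ outside $\Sym_{n-1}$ is uniquely of the form
$(k\,n)\,g$ with $k<n$ and $g\in\Sym_{n-1}$. Since
$((k\,n)\,g\,v,v)=(g\,v,(k\,n)\,v)$, the matrix element splits over the
cosets as
\begin{equation}\label{right}
\Phi_v=F(v)+\sum_{k=1}^{n-1}F\big(p\,(k\,n)\,v\big)\,(k\,n).
\end{equation}

Now we split the product in the same way. Write $u=u_n$. Apply the induction
hypothesis to $v$ and the restriction of $V$ to $\Sym_{n-1}$. It shows that
the first $n-1$ evaluations of \eqref{defphi} are well-defined and give
$F(v)\,P(u)$, where
\[
P(u)=\Big(1+\frac{(1\,n)}{u-c_1}\Big)\cdots
\Big(1+\frac{(n-1,n)}{u-c_{n-1}}\Big).
\]
Expand $P(u)$, collect the terms by their leftmost transposition $(k\,n)$,
and move that transposition to the right using
$(k\,n)(j\,n)=(k\,j)(k\,n)$. The result is
\[
P(u)=1+\sum_{k=1}^{n-1}\frac{1}{u-c_k}
\Big(1+\frac{(k,k+1)}{u-c_{k+1}}\Big)\cdots
\Big(1+\frac{(k,n-1)}{u-c_{n-1}}\Big)\,(k\,n).
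\]
Hence, by \eqref{equiv},
\begin{equation}\label{left}
F(v)\,P(u)=F(v)+\sum_{k=1}^{n-1}F\big(w_k(u)\big)\,(k\,n).
\end{equation}
By the Lemma, \eqref{left} is regular at $u=c_n$ and takes the value
\eqref{right} there. The last assertion is the case $v=v_T$, which is allowed
by \eqref{eigen}.
\end{proof}

\begin{example}
To see how a pole cancels, take the tableau $T$ with rows $1,2$ and $3,4$,
which is also the example of \cite{M}. Its contents are $0,1,-1,0$, so the
first factor of $P(u)$ is singular at $u=c_4=0$. The vector $v=v_T$ satisfies
$(1\,2)\,v=v$ and $(1\,3)\,v+(2\,3)\,v=-v$. The first relation removes the
pole:
\[
w_1(u)=\Big(1+\frac{(1\,3)}{u+1}\Big)\Big(1+\frac{(1\,2)}{u-1}\Big)\frac{v}{u}
=\Big(1+\frac{(1\,3)}{u+1}\Big)\frac{v}{u-1}.
\]
The other two vectors are
\[
w_2(u)=\Big(1+\frac{(2\,3)}{u+1}\Big)\frac{v}{u-1},\qquad
w_3(u)=\frac{v}{u+1}.
\]
The three values at $u=0$ are $(2\,3)\,v$, $(1\,3)\,v$ and $v=(1\,2)\,v$.
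By \eqref{equiv} and \eqref{left},
\[
\Phi_T=\Phi(0,1,-1)\,
\Big(1+(2\,3)(1\,4)+(1\,3)(2\,4)+(1\,2)(3\,4)\Big),
\]
in agreement with the fact that the normal subgroup of order four in $\Sym_4$
acts trivially on $V_{(2,2)}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{C}
I. V. Cherednik, {\it On special bases of irreducible finite-dimensional
representations of the degenerate affine Hecke algebra},
Funct. Anal. Appl. {\bf 20} (1986), no.~1.

\bibitem{G}
J. Grime, {\it The hook fusion procedure},
Electron. J. Combin. {\bf 12} (2005), R26.

\bibitem{GP}
V. Guizzi and P. Papi, {\it A combinatorial approach to the fusion process
for the symmetric group}, European J. Combin. {\bf 19} (1998), 835--845.

\bibitem{IMO}
A. P. Isaev, A. I. Molev and A. F. Os'kin, {\it On the idempotents of Hecke
algebras}, Lett. Math. Phys. {\bf 85} (2008), 79--90; arXiv:0804.4214.

\bibitem{JK}
G. James and A. Kerber, {\it The representation theory of the symmetric
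group}, Encyclopedia Math. Appl. {\bf 16}, Addison-Wesley, 1981.

\bibitem{JKMO}
M. Jimbo, A. Kuniba, T. Miwa and M. Okado, {\it The $A^{(1)}_n$ face models},
Comm. Math. Phys. {\bf 119} (1988), 543--565.

\bibitem{JKLMZ}
N. Jing, I. Kashuba, M. Liu, A. Molev and J. Zhang, {\it Fusion procedure for
the Hecke--Clifford superalgebra}, arXiv:2611.39520.

\bibitem{J1}
A. Jucys, {\it On the Young operators of the symmetric group},
Lietuvos Fizikos Rinkinys {\bf 6} (1966), 163--180.

\bibitem{J2}
A. Jucys, {\it Factorization of Young projection operators for the symmetric
group}, Lietuvos Fizikos Rinkinys {\bf 11} (1971), 5--10.

\bibitem{M}
A. I. Molev, {\it On the fusion procedure for the symmetric group},
Rep. Math. Phys. {\bf 61} (2008), 181--188; arXiv:math/0612207.

\bibitem{Mu}
G. E. Murphy, {\it A new construction of Young's seminormal representation of
the symmetric groups}, J. Algebra {\bf 69} (1981), 287--297.

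\bibitem{N}
M. Nazarov, {\it Yangians and Capelli identities}, Amer. Math. Soc. Transl.
Ser.~2 {\bf 181} (1998), 139--163; arXiv:q-alg/9601027.

\bibitem{OP}
O. V. Ogievetsky and L. Poulain d'Andecy, {\it Fusion procedure for Coxeter
groups of type $B$ and complex reflection groups $G(m,1,n)$},
arXiv:1111.6293.

\bibitem{OV}
A. Okounkov and A. Vershik, {\it A new approach to representation theory of
symmetric groups}, Selecta Math. (N.S.) {\bf 2} (1996), 581--605.

\end{thebibliography}

\end{document}
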